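# The deformed Kadeishvili theorem by passing to a quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Kreeke proved that every infinitesimally curved deformation of an $A_\infty$-category has a minimal model, computed by an infinite sequence of gauge transformations followed by a sum over trees. We give a short proof. The minimal model is the quotient of the bar coalgebra by an explicit differential coideal, so the $A_\infty$-relations and the functor relations are inherited. The proof gives quasi-isomorphisms in both directions and works in every characteristic. Van de Kreeke's formulas are then read off from the result.

## 1. Statement

Let $k$ be a field. Let $B$ be a complete local Noetherian $k$-algebra with maximal ideal $\mathfrak m$ and residue field $k$. We write $\equiv$ for congruence modulo $\mathfrak m$. Gradings are by $\mathbb Z$ or $\mathbb Z/2$, and hom spaces may be infinite-dimensional.

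We use the definitions of [vdK]. Let $\mathcal C$ be an $A_\infty$-category over $k$ with differential $d$.

- A *deformation* $\mathcal C_q$ has the same objects and hom modules $B\hat\otimes\operatorname{Hom}_{\mathcal C}(X,Y)$. Its $B$-multilinear products $\mu^n$, $n\ge0$, satisfy the curved $A_\infty$-relations and reduce to the products of $\mathcal C$. In particular $\mu^0\equiv0$ and $\mu^1\equiv d$.
- A *functor* of deformations has components $F^n$, $n\ge0$, with $F^0\equiv0$. It is a *quasi-isomorphism* if its reduction is bijective on objects and on cohomology.
- A *minimal model* of $\mathcal C_q$ is a deformation of a category with zero differential that receives a quasi-isomorphism from $\mathcal C_q$.

Fix a homological splitting of all hom spaces:
$$\operatorname{Hom}_{\mathcal C}=H\oplus I\oplus R,\qquad I=\operatorname{im}d,\qquad H\oplus I=\ker d .$$
Let $p$ be the projection onto $H$. Let $h$ vanish on $H\oplus R$ and invert $d:R\to I$. Then $p$, $dh$ and $hd$ are the projections onto $H$, $I$ and $R$. From now on $H,I,R,d,p,h$ denote the completed extensions to $B$.

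**Theorem A.** *There is a curved $A_\infty$-structure $\nu$ on $H$ with $\nu^0\equiv0$ and $\nu^1\equiv0$. There are functors $P:\mathcal C_q\to(H,\nu)$ and $F:(H,\nu)\to\mathcal C_q$, both the identity on objects, and the following hold.*

1. *$PF=\mathrm{id}$, $P^1\equiv p$ and $F^1a\equiv a$. So $P$ and $F$ are quasi-isomorphisms, and $(H,\nu)$ is a minimal model.*
2. *$\mathcal C_q$ is isomorphic to the direct sum of $(H,\nu)$ and the complex $(I\oplus R,d)$, the latter with no other operations.*
3. *The elements $F^0$ and $F^1a-a$, and all values of $F^n$ for $n\ge2$, lie in $R$.*

The main theorem of [vdK, §6.6] concerns one specific model, so we recall its construction. Let $t=(t_X)$ be a family of degree one elements $t_X\in\mathfrak mR(X,X)$. The twisted products $\mu_t^n$ are obtained from $\mu$ by inserting any number of copies of $t$ before, between and after the $n$ inputs. By multilinearity, $(\mu_t)_u=\mu_{t+u}$.

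Each hom module equals $H\oplus\mu^1_tR\oplus R$. Indeed, the map that fixes $H\oplus R$ and sends $dr$ to $\mu_t^1r$ is $\equiv1$, so a geometric series inverts it. For $a\in H$ and $r,r'\in R$ put
$$p_t(a+\mu_t^1r+r')=a,\qquad h_t(a+\mu_t^1r+r')=r,\qquad i_ta=a-h_t\mu_t^1a .$$

**Van de Kreeke's construction.** First optimize the curvature by the iteration
$$t_0=0,\qquad t_{j+1}=t_j-h_{t_j}\mu^0_{t_j},\qquad s=\lim_j t_j. \tag{1}$$
Then put
$$F^0=s,\qquad F^1=i_s,\qquad \nu^0=p_s\mu_s^0,\qquad \nu^1=p_s\mu^1_si_s. \tag{2}$$
For $n\ge2$, sum over planar rooted trees with $n$ leaves in which every non-leaf vertex has at least two children. Place $i_s$ at the leaves and $-h_s\mu_s$ at the internal vertices. At the root place $p_s\mu_s$ to obtain $\nu^n$, or $-h_s\mu_s$ to obtain $F^n$.

In the notation of [vdK], $\mu_{t_j}$ is the structure of $\mathcal C_q^{(j)}$ and $s=-r$. For the optimized category, $h_s=h_q$, $i_s=\varphi^{-1}$, $i_sH=H_q$ and $p_s=\varphi\pi_q$. The output is called $(\mathrm H\mathcal C_q,F_q)$ there.

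**Theorem B.** *The iteration (1) converges, and its limit has optimal curvature: $\mu_s^0\in i_sH$. The output of the construction is the pair $(\nu,F)$ of Theorem A. It is a deformation of the classical minimal model $\mathrm H\mathcal C$ attached to the splitting. In particular it is a minimal model of $\mathcal C_q$, and $F$ is a quasi-isomorphism.*

Theorem B is the full deformed Kadeishvili theorem of [vdK].

## 2. Earlier proofs and what is new

The undeformed theorem is due to Kadeishvili [Kad]. Explicit formulas are due to Merkulov [Mer] and Kontsevich–Soibelman [KS]. Curved minimal models were known before [vdK] in closely related settings. The main approaches are these.

- **Trees and induction.** One defines $\nu$ and $F$ by formulas and verifies the relations. Fukaya–Oh–Ohta–Ono [FOOO] construct such models for gapped filtered algebras, and obtain a reverse morphism from a Whitehead theorem. Other curved transfer theorems are in [Hic, Appendix B] and [AT]. Van de Kreeke optimizes the curvature and then runs two inductions. He constructs only $F$. To reverse it, as his definition of a minimal model requires, he relies on axioms about Hochschild complexes that are assumed in [vdK, §4.4].
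- **Fixed point and error terms.** The shortest curved argument I know is Getzler's proof [Get] of a theorem of Fukaya, written for $L_\infty$-algebras. It obtains $F$ by a contraction argument. It then uses two identities for the defects in the relations, which are left to explicit calculation, and a second contraction argument. It gives no reverse morphism.
- **The perturbation lemma.** The tensor trick [GLS, HK] gives both directions. One must prove the perturbation lemma and then show that the perturbed maps respect the coproduct. Chuang and Lazarev [CL] give a streamlined treatment through identities in a universal bialgebra. They deduce an explicit form of the uncurved decomposition theorem, for which see also [Kaj].

The new contribution is the proof. We exhibit a differential coideal in the bar coalgebra that is complementary to the tensor coalgebra on $H$. The quotient is the minimal model, and the quotient map is the quasi-isomorphism. There is no defect to compute, no induction over the relations and no perturbation lemma. Curvature needs no separate treatment. The reverse functor takes one further one-line identity. We also identify this model exactly with van de Kreeke's, without using any lemma or axiom of [vdK].

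Several ingredients have antecedents. Sorting words by their first letter outside $H$ underlies the tensor trick, and the splitting (3) below is implicit in perturbation theory [BL, CL]. Dividing a free algebra by some generators and their differentials is an idea of Sullivan [Sul]. The map $G$ in Step 3 is a variant of Kuranishi's map [Kur]. In the uncurved case it is, up to duality and conventions, the isomorphism of [CL, §3.4]. I do not know of an earlier proof by the quotient argument given here.

## 3. Bar notation

Deformations and functors over $B$ are the same as compatible systems of them over the rings $B/\mathfrak m^N$. All constructions below commute with reduction and involve no choice beyond the splitting. **We may therefore assume that $\mathfrak m$ is nilpotent.** No completions are then needed.

Let $V$ be the sum of the hom modules of $\mathcal C_q$, with shifted degree $|a|=\deg a-1$. Let $T$ be the tensor coalgebra over $B$ spanned by composable words $a_1\cdots a_n$, including an empty word $1_X$ for each object. Its coproduct is $\Delta w=\sum_{w=uv}u\otimes v$, and its counit picks out the empty words. Let $\mathrm{pr}:T\to V$ be the projection onto words of length one. Maps between such modules are $B$-linear and preserve sources and targets.

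We use the usual bar form of the definitions. The products form a map $\mu:T\to V$, where $\mu(a_1\cdots a_n)$ is written $\mu^n(a_n,\dots,a_1)$ in [vdK]. It corresponds to the unique coderivation $D$ with $\mathrm{pr}\,D=\mu$:
$$D(w)=\sum_{w=xyz}(-1)^{|x|}\,x\,\mu(y)\,z .$$
The curved $A_\infty$-relations say that $\mu D=0$, or equivalently $D^2=0$.

A degree zero map $f:T\to V'$ with $f^0\equiv0$ corresponds to the unique counital coalgebra map $\hat f:T\to T'$ with $\mathrm{pr}\,\hat f=f$:
$$\hat f(w)=\sum_{w=w_1\cdots w_l}f(w_1)\cdots f(w_l).$$
Empty subwords are allowed in both sums. The term $l=0$ contributes $1_X$ to $\hat f(1_X)$. The functor relations say that $\mu'\hat f=fD$, or equivalently $D'\hat f=\hat fD$.

Suppose that a map $\Theta:T\to T'$ does not increase word length modulo $\mathfrak m$. Its *symbol* is the length-preserving part of its reduction. The symbol of $D$ applies $d$ to one letter at a time. The symbol of $\hat f$ applies $f^1\bmod\mathfrak m$ to every letter.

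**Lemma.** *A map with bijective symbol is bijective.*

*Proof.* By induction on word length, $\Theta$ is bijective modulo $\mathfrak m$. Extend the inverse $B$-linearly to an isomorphism $\Theta':T'\to T$. Then $1-\Theta'\Theta$ has image in $\mathfrak mT$, so it is nilpotent. Hence $\Theta'\Theta$ is invertible. ∎

## 4. Proof of Theorem A

Sort words with letters in $H$, $I$, $R$ by their first letter outside $H$. This gives
$$T=T_H\oplus U\oplus U'.$$
Here $T_H$ is spanned by the words in $H$, including the empty words. The summands $U$ and $U'$ are spanned by the words $x\,r\,w$ and $x\,(dr)\,w$ respectively, where $x$ is a word in $H$, $r\in R$, and $w$ is any word.

**Step 1: replace $U'$ by $DU$.** Define $\Theta:T\to T$ to be the identity on $T_H\oplus U$, and put
$$\Theta\big(x\,(dr)\,w\big)=(-1)^{|x|}D(x\,r\,w).$$
This is well defined because $d:R\to I$ is bijective. Since $dH=0$, the symbol of $\Theta$ sends $x\,(dr)\,w$ to itself plus terms in which $d$ acts on a letter of $w$. Those terms begin with $x\,r$, so they lie in $U$. The symbol is therefore unitriangular. By the Lemma, $\Theta$ is bijective, and so
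$$T=T_H\oplus U\oplus DU. \tag{3}$$

**Step 2: take the quotient.** Cut a word $x\,r\,w$ in two. The piece containing $r$ again lies in $U$. Thus
$$\Delta U\subset U\otimes T+T\otimes U .$$
Since $D$ is a coderivation, $W=U+DU$ satisfies $\Delta W\subset W\otimes T+T\otimes W$. Since $D^2=0$, we have $DW\subset W$. The counit vanishes on $W$. Hence $T/W$ is a differential graded coalgebra.

By (3), the coalgebra map
$$T_H\hookrightarrow T\twoheadrightarrow T/W$$
is an isomorphism. So $T_H$ inherits a square-zero coderivation $D_H$, that is, a curved $A_\infty$-structure $\nu=\mathrm{pr}\,D_H$. The quotient map becomes a map of differential coalgebras $\hat P:T\to T_H$, that is, a functor $P$.

The map $\hat P$ fixes $T_H$ and kills $W$. Thus $P^0=0$ and $P^1$ is the identity on $H$. For $r\in R$ we have $P(r)=0$ and $P(dr)\equiv P(Dr)=0$. Hence $P^1\equiv p$. Finally $\nu=PD|_{T_H}$, while $D(1_X)\equiv0$ and $Da\equiv0$ for $a\in H$. Hence $\nu^0\equiv0$ and $\nu^1\equiv0$.

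*This already proves that $(H,\nu)$ is a minimal model of $\mathcal C_q$.*

**Step 3: the reverse functor.** Let $\hat p:T\to T_H$ apply $p$ to each letter. The direct sum of $(H,\nu)$ and $(I\oplus R,d)$ is the structure $\mu'=\nu\hat p+d\,\mathrm{pr}$ on $V$. Put
$$G=P+dh\,\mathrm{pr}+h\mu:\;T\to V .$$
The three summands take values in $H$, $I$ and $R$ respectively. Therefore $\hat p\hat G=\hat P$ and $dG=dh\mu$. Using $\mathrm{pr}\,D=\mu$ and $\mu D=0$, we get
$$\mu'\hat G=\nu\hat P+dG=PD+dh\mu=GD .$$
Also $G^0=h\mu^0\equiv0$, so $G$ is a functor. Since $G^1\equiv p+dh+hd=1$, the Lemma shows that it is an isomorphism. This proves part 2.

Let $F$ be the inclusion of the summand $(H,\nu)$ followed by $G^{-1}$. Then $F^1a\equiv a$, and $G\hat F=\mathrm{pr}$ on $T_H$. The $H$-component of this equation is $P\hat F=\mathrm{pr}$, which completes part 1.

Its $I$-component is $dhF=0$. So $\hat F$ takes values in the span of words with letters in $H$ and $R$. Such a word lies in $T_H$ or in $U$, and in either case $\hat P$ and $\hat p$ agree on it. Hence $pF=P\hat F=\mathrm{pr}$. Thus $F-\mathrm{pr}$ takes values in $R$, which is part 3. ∎

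## 5. Proof of Theorem B

Take $(\nu,F)$ from Theorem A and *define* $s=F^0\in\mathfrak mR$. We show that $\nu$ and $F$ obey van de Kreeke's formulas with this $s$, and then that $s=\lim t_j$.

**The formulas.** By part 3, the functor relation $\mu\hat F=FD_H$ shows that $\mu\hat F-\nu$ takes values in $R$. For every family $t$ as in §1 we therefore have
$$h_t\,\mu\hat F=0,\qquad p_t\,\mu\hat F=\nu . \tag{4}$$
On empty words $\mu\hat F$ equals $\mu_s^0$. On words of length $n\ge1$ it equals $\mu_s^1F^n+Q^n$, where
$$Q^n=\sum_{l\ge2}\ \sum_{\substack{n_1+\dots+n_l=n\\ n_1,\dots,n_l\ge1}}\mu_s^l\,(F^{n_1}\otimes\dots\otimes F^{n_l}).$$
On $R$ we have $h_s\mu_s^1=1$ and $p_s\mu_s^1=0$. Now read (4) with $t=s$ in each length, using part 3.

- In length $0$ it gives $\nu^0=p_s\mu_s^0$.
- In length $1$ it gives $0=h_s\mu_s^1F^1a=h_s\mu_s^1a+(F^1a-a)$. So $F^1=i_s$ and $\nu^1=p_s\mu_s^1i_s$.
- In length $n\ge2$ it gives
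$$F^n=-h_sQ^n,\qquad \nu^n=p_sQ^n. \tag{5}$$

The first two items are (2). The recursion (5) is the tree formula, with each tree cut at its root. The functor relation on empty words reads $\mu_s^0=F^1\nu^0\in i_sH$, so the curvature is optimal.

**The iteration.** We show that $u_j=s-t_j$ lies in $\mathfrak m^{2^j}R$. This holds for $j=0$. If it holds for $j$, then
$$\mu_s^0=(\mu_{t_j})^0_{u_j}=\mu^0_{t_j}+\mu^1_{t_j}u_j+O\big(\mathfrak m^{2^{j+1}}\big).$$
Apply $h_{t_j}$. The left side vanishes by (4), so
$$0=(t_j-t_{j+1})+u_j+O\big(\mathfrak m^{2^{j+1}}\big)=u_{j+1}+O\big(\mathfrak m^{2^{j+1}}\big).$$
This proves the claim. The estimate holds over every $B/\mathfrak m^N$, so $t_j\to s$ over the original complete base.

**The reduction.** Modulo $\mathfrak m$ we have $s=0$. The maps $h_s$, $p_s$, $i_s$ reduce to $h$, $p$ and the inclusion, and $\mu_s$ reduces to the products of $\mathcal C$. The trees therefore reduce to the classical trees that define $\mathrm H\mathcal C$ and its functor to $\mathcal C$. The remaining assertions are part 1 of Theorem A. ∎

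## 6. Two complements

**Uniqueness and inversion.** Let $\Phi:\mathcal C_q\to\mathcal C'_q$ be a quasi-isomorphism, and use it to identify objects. Apply Theorem A to both sides. The functor $P'\Phi F$ is a quasi-isomorphism between deformations of categories with zero differential. Its linear term is thus invertible modulo $\mathfrak m$, and the Lemma shows that it is an isomorphism. Hence $F(P'\Phi F)^{-1}P'$ is a quasi-isomorphism $\mathcal C'_q\to\mathcal C_q$. If $\mathcal C'$ has zero differential, then $P'=\mathrm{id}$. So every minimal model of $\mathcal C_q$ is isomorphic to $(H,\nu)$.

**Units.** Deformations and functors are not required to be unital in [vdK], and units played no role above. Suppose that $\mathcal C_q$ is strictly unital and that every non-exact identity $e$ of $\mathcal C$ lies in $H$. Then $(H,\nu)$ is strictly unital.

To see this, note first that an object with exact identity has no cohomology to or from it, so there is nothing to check for it. Since $\mu(es)+\mu(se)=0$, the structure $\mu_s$ is strictly unital. Thus $F^1e=e$ and $\nu^1e=0$.

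Now take a word of length $n\ge2$ containing $e$. Assume inductively that $F^2,\dots,F^{n-1}$ vanish on words containing $e$. The only surviving terms of $Q^n$ are binary products with $e$, and these have the form $\pm F^{n-1}(\cdots)$. They lie in $H\oplus R$, and in $R$ if $n\ge3$. By (5), $F^n$ vanishes on the word, and so does $\nu^n$ if $n\ge3$. For $n=2$, the unit laws follow from $p_si_s=1$.

## References

- [AT] L. Amorim, J. Tu, *The inverse function theorem for curved L-infinity spaces*, arXiv:2008.01747.
- [BL] D. Barnes, L. Lambe, *A fixed point approach to homological perturbation theory*, Proc. Amer. Math. Soc. 112 (1991).
- [CL] J. Chuang, A. Lazarev, *On the perturbation algebra*, arXiv:1703.05296.
- [FOOO] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Canonical models of filtered $A_\infty$-algebras and Morse complexes*, arXiv:0812.1963.
- [Get] E. Getzler, *Maurer–Cartan elements and homotopical perturbation theory*, arXiv:1802.06736.
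- [GLS] V. Gugenheim, L. Lambe, J. Stasheff, *Perturbation theory in differential homological algebra II*, Illinois J. Math. 35 (1991).
- [Hic] J. Hicks, *Wall-crossing from Lagrangian cobordisms*, arXiv:1911.09979.
- [HK] J. Huebschmann, T. Kadeishvili, *Small models for chain algebras*, Math. Z. 207 (1991).
- [Kad] T. Kadeishvili, *The algebraic structure in the homology of an $A(\infty)$-algebra*, Soobshch. Akad. Nauk Gruzin. SSR 108 (1982), 249–252.
- [Kaj] H. Kajiura, *Noncommutative homotopy algebras associated with open strings*, arXiv:math/0306332.
- [KS] M. Kontsevich, Y. Soibelman, *Homological mirror symmetry and torus fibrations*, in: Symplectic Geometry and Mirror Symmetry, World Scientific, 2001.
- [Kur] M. Kuranishi, *On the locally complete families of complex analytic structures*, Ann. of Math. 75 (1962), 536–577.
- [Mer] S. Merkulov, *Strong homotopy algebras of a Kähler manifold*, Int. Math. Res. Not. (1999).
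- [Sul] D. Sullivan, *Infinitesimal computations in topology*, Publ. Math. IHÉS 47 (1977).
- [vdK] J. van de Kreeke, *$A_\infty$-Deformations and their Derived Categories*, arXiv:2308.08026.
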